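\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\GeV}{~\mathrm{GeV}}
\newcommand{\TeV}{~\mathrm{TeV}}
\newcommand{\LG}{\Lambda_{\rm GUT}}

\title{\bf Raising the Upper Bound on the Lightest Supersymmetric
Higgs Mass to the Unitarity Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a renormalizable four-dimensional supersymmetric theory in which
the tree-level mass of the lightest Higgs boson can take any value between
$m_Z$ and the unitarity limit of $712\GeV$. No coupling has a Landau pole below
the unification scale, and the MSSM prediction for the gauge couplings holds at
leading-logarithmic order. The Higgs doublet lies in the adjoint of a new
$SU(3)$, whose non-decoupling $D$ term gives a quartic coupling four times that
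of an $SU(2)$ of equal strength. The new gauge coupling and the Yukawa coupling
responsible for the top-quark mass lie on a line of fixed points. We show that
the standard model interactions displace them from this line by a bounded
amount, and that the squared gauge coupling drifts by at most about $3\%$ over
thirteen decades of energy. With no larger 't~Hooft coupling and the same
degree of non-decoupling, the $350\GeV$ of the best earlier perturbative model
becomes $550\GeV$. The measured mass, $125\GeV$, is also obtained at tree level.
The electroweak scale is tuned, and the boundary condition at the unification
scale is taken from an $SU(6)\times SU(5)$ embedding whose breaking sector we do
not construct.
\end{abstract}

\section{Introduction}

Supersymmetry ties the quartic coupling of the Higgs field to gauge and Yukawa
couplings, and so limits the mass of the lightest Higgs boson. In the minimal
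supersymmetric standard model (MSSM) the tree-level limit is $m_Z$, and the
measured value of $125\GeV$~\cite{LHC} requires large loop
corrections~\cite{loops}. New interactions can raise the limit, but they must be
compatible with gauge coupling unification at $\LG\simeq2\times10^{16}\GeV$.
With the standard model gauge group and perturbative couplings this allows about
$205\GeV$~\cite{EQ}. Since the mass is now known, the remaining question is one
of principle: how strongly do supersymmetry and unification restrict the Higgs
quartic coupling?

Birkedal, Chacko and Nomura~\cite{BCN} weakened the restriction by placing a
singlet coupling $\lambda SH_uH_d$ on the infrared brane of a warped space,
where it needs to be perturbative only up to a low cutoff. They obtained about
$200\GeV$ with matter on the ultraviolet brane and $300\GeV$ with matter on the
infrared brane. In the fat Higgs model~\cite{fat} the Higgs fields are bound
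states of a confining theory, and the mass reaches $450\GeV$. A variant with
manifest unification gives $350\GeV$, or $490\GeV$ at the extreme of its
parameter space~\cite{newfat}. These models all pass through strong coupling.
Among theories that are perturbative up to $\LG$, the largest published value
known to us is the tree-level $350\GeV$ of Batra, Delgado, Kaplan and
Tait~\cite{BDKT}. It comes from the non-decoupling $D$ term of an
asymptotically free $SU(2)$, whose coupling is tuned at $\LG$ so that
$\alpha\simeq1$ at the breaking scale. Later constructions, for
example~\cite{later,sister,super}, mostly aim at the measured mass.

In this paper we present a theory in which the evolution up to $\LG$ places no
upper limit on the Higgs mass. It contains a gauge group $SU(3)_X$ with coupling
$g$. For every $g^2\ge4$ we derive three results.
\begin{enumerate}
\item As a soft mass is varied, the tree-level mass of the lightest Higgs boson
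covers the whole interval
\begin{equation}
 m_Z<m_h<\sqrt2\,g\,v,\qquad v=174\GeV .
 \label{eq:main}
\end{equation}
\item Under the one-loop renormalization group equations (RGEs), all the large
Yukawa couplings stay in a fixed small neighborhood of a line of fixed points.
An all-orders relation then limits the drift of $g^2$ to about $3\%$.
\item The three standard model gauge couplings have the differential running of
the MSSM, and the prediction for $\alpha_3$ receives no correction proportional
to $g^2\ln(\LG/{\rm TeV})$.
\end{enumerate}
The only limit on $g$ is thus the validity of the loop expansion, which is
equally good at all scales. At $g^2=8\pi/3$ the 't~Hooft coupling equals that of
an $SU(2)$ with $\alpha=1$, and Eq.~(\ref{eq:main}) extends to $712\GeV$. This
is the tree-level unitarity limit of the standard model~\cite{LQT}, so no
perturbative construction can go further for a standard-model-like Higgs boson.

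Several ingredients are borrowed. Non-decoupling $D$ terms are due to
Ref.~\cite{BDKT}, and our link-field sector is essentially that of Maloney,
Pierce and Wacker~\cite{MPW}. An electroweak $SU(3)$ at the TeV scale was
proposed in~\cite{DK}. Higgs doublets in an adjoint, with a top Yukawa coupling
from the $\mathbf{20}$ of $SU(6)$, are familiar from gauge-Higgs
unification~\cite{GHU}. Our fixed line is of the kind found by Leigh and
Strassler~\cite{LS,GKSTW,RSZ}. The possible use of such lines in a Higgs sector
was remarked on in~\cite{newfat}, and an extra $SU(2)$ with vanishing one-loop
beta function appears in~\cite{sister}. What is new here, as far as we know, is
a theory that puts both the Higgs $D$ term and the top Yukawa coupling on a
fixed line, together with the resulting bound.

Section~\ref{sec:line} describes the fixed line and the masses it allows.
Section~\ref{sec:model} gives the full theory and derives its vacuum and Higgs
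mass. Section~\ref{sec:rg} treats the evolution up to $\LG$, and
section~\ref{sec:concl} contains our conclusions.

\section{Removing the Cutoff of the Higgs Sector}
\label{sec:line}

Suppose that the Higgs doublet is part of a multiplet of a gauge group with
coupling $g$, and that the $D$ term of this group survives in full at low
energies. We normalize generators by $\Tr\,t^at^b=\delta^{ab}/2$. If the neutral
Higgs field has weight $w$, then
\begin{equation}
 V=\tfrac12 g^2|w|^2|H^0|^4,\qquad m_h^2=2g^2|w|^2v^2 .
 \label{eq:weight}
\end{equation}
An $SU(2)$ doublet has $|w|^2=1/4$. The adjoint of $SU(3)$ contains doublets
whose weights are roots, with $|w|^2=1$, so it gives twice the Higgs mass at the
same coupling. The same factor leads to $m_h=2m_W$ in six-dimensional
gauge-Higgs models~\cite{SSSW}.

We next ask whether $g$ can be large at all scales. Consider $SU(3)_X$ with an
adjoint $\Phi=\Phi^at^a$, three flavors $\Psi,\bar\Psi$, and three more flavors
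arranged into $3\times3$ matrices $\Sigma,\bar\Sigma$. The total Dynkin index is
$3+3+3=9$, so the one-loop beta function vanishes. We take
\begin{equation}
 W_X=y\,\Psi\Phi\bar\Psi+\frac k3\,\Tr\,\Phi^3
     +h\,(\det\Sigma+\det\bar\Sigma).
 \label{eq:WX}
\end{equation}
For $W=\frac16Y_{ijl}\phi^i\phi^j\phi^l$, the one-loop anomalous dimensions are
$16\pi^2\gamma_i=\frac12\sum_{jl}|Y_{ijl}|^2-2g^2C_i$, where $C_i$ is the
quadratic Casimir, and $d\ln Y_{ijl}/d\ln\mu=\gamma_i+\gamma_j+\gamma_l$
\cite{MV}. The cubic term has $Y_{abc}=k\,d_{abc}/2$, with
$d_{acd}d_{bcd}=\frac53\delta_{ab}$. Therefore
\begin{align}
 16\pi^2\gamma_\Psi&=\tfrac43y^2-\tfrac83g^2=\tfrac83g^2(x_y-1),\nonumber\\
 16\pi^2\gamma_\Phi&=\tfrac32y^2+\tfrac5{24}k^2-6g^2=3g^2(x_y+x_k-2),
 \label{eq:gammas}\\
 16\pi^2\gamma_\Sigma&=2h^2-\tfrac83g^2=\tfrac83g^2(x_h-1),\nonumber
\end{align}
where
\begin{equation}
 x_y=\frac{y^2}{2g^2},\qquad x_k=\frac{5k^2}{72g^2},\qquad
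 x_h=\frac{3h^2}{4g^2}.
\end{equation}
Charge conjugation gives the same values for the barred fields. All the
anomalous dimensions vanish at $x_y=x_k=x_h=1$, for any $g$.

This line of fixed points persists to all orders by the argument of~\cite{LS}.
The Yukawa beta functions and the exact gauge beta function~\cite{NSVZ} vanish
when the three $\gamma$'s do. The Jacobian of Eq.~(\ref{eq:gammas}) with respect
to $(x_y,x_k,x_h)$ is non-singular, so the three conditions can be solved order
by order in $g^2$.

Table~\ref{tab:mass} shows the masses obtained in section~\ref{sec:model}, where
a fraction $\eta<1$ of the $D$ term survives. To judge the size of the
couplings, note that the gauge and Yukawa parts of $\gamma_\Phi$ each have
magnitude $6g^2/16\pi^2$, and that those of the other fields are smaller. This
number is $0.32$ in the last row. The condition $\lambda(\Lambda)=2\pi$
of~\cite{BCN} corresponds to $\gamma_S=2\lambda^2/16\pi^2=0.5$.

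\begin{table}[t]
\centering
\begin{tabular}{ccc|ccc}
$g$ & $g^2/4\pi$ & $6g^2/16\pi^2$ & $\eta=0.6$ & $\eta=0.9$ & $\eta\to1$\\ \hline
$2$ & $0.32$ & $0.15$ & $381$ & $466$ & $492$\\
$2.5$ & $0.50$ & $0.24$ & $476$ & $583$ & $615$\\
$\sqrt{8\pi/3}$ & $0.67$ & $0.32$ & $551$ & $675$ & $712$
\end{tabular}
\caption{Values of $\sqrt{2\eta}\,gv$ in GeV. By Eq.~(\ref{eq:sandwich}), the
tree-level mass of the lightest Higgs boson is at least this large.}
\label{tab:mass}
\end{table}

The $350\GeV$ point of~\cite{BDKT} has $g=3.75$, a 't~Hooft coupling
$2g^2\simeq28$, and $\eta\simeq0.6$. Our last row has $3g^2\simeq25$ and gives
$551\GeV$ at the same $\eta$. For $\eta\to1$ it gives $m_h^2=16\pi v^2/3$. This
is the value at which the largest $s$-wave amplitude for longitudinal gauge and
Higgs bosons reaches $|{\rm Re}\,a_0|=1/2$ at tree level~\cite{LQT}.

Like the figure of~\cite{BDKT}, these are tree-level masses at the scale $M$ of
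the heavy states. The physical mass is smaller. As an estimate, we keep only the
Higgs self-coupling in the standard model RGE below $M$, and find
\begin{equation}
 \frac1{m_{h,\rm phys}^2}\simeq\frac1{m_h^2}
 +\frac{3}{8\pi^2v^2}\ln\frac M{m_{h,\rm phys}} .
 \label{eq:LL}
\end{equation}
For $M=10\TeV$ this turns $350$, $551$ and $712\GeV$ into roughly $280$, $370$
and $410\GeV$. For $M=3\TeV$ the last figure is about $480\GeV$. We have not
computed the finite loop corrections at $M$, which can be sizable near the top
of the range.

\section{Theory with the Higgs Boson in an Adjoint}
\label{sec:model}

\subsection{Basic scheme}

We gauge part of the flavor symmetry of Eq.~(\ref{eq:WX}). The three flavors of
$\Psi$ become the three colors of QCD. The flavor index of $\Sigma$ is gauged by
a weakly coupled group $SU(2)_e\times U(1)_e$. The MSSM fields are charged under
this group in the usual way, and are neutral under $SU(3)_X$. A vacuum
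expectation value (VEV) for $\Sigma$ then leaves the diagonal electroweak group
unbroken.

Each term in Eq.~(\ref{eq:WX}) has a purpose besides keeping the theory on the
fixed line. The determinants stabilize the VEV of $\Sigma$. The cubic term lifts
the $D$-flat directions of $\Phi$. The coupling $y$ supplies the top-quark mass,
so that the light doublet can lie almost entirely in $\Phi$. This avoids the
restriction met in the first model of~\cite{BCN}, where the top Yukawa coupling
forces most of the up-type Higgs doublet to be weakly coupled.

\subsection{Model}

The gauge group is $SU(3)_X\times SU(3)_C\times SU(2)_e\times U(1)_e$, with
couplings $g$, $g_3$, $g_{2e}$ and $g_{Ye}$. We denote the Higgs doublets of the
MSSM field content by $H'_u$ and $H'_d$. The new fields are
\begin{equation}
\begin{gathered}
 \Phi\,(\mathbf8,\mathbf1,\mathbf1)_0,\qquad
 \Psi\,(\bar{\mathbf3},\mathbf3,\mathbf1)_{1/3},\qquad
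 E'\,(\mathbf1,\mathbf1,\mathbf1)_1,\\
 \Sigma\,(\mathbf3,\mathbf1,\mathbf2)_{-1/6}\oplus(\mathbf3,\mathbf1,\mathbf1)_{1/3},
\end{gathered}
\label{eq:fields}
\end{equation}
together with the conjugates $\bar\Psi$, $\bar E'$ and $\bar\Sigma$. The
$SU(2)_e$ doublet forms the first two columns of $\Sigma$. The new matter is
vector-like, so there are no anomalies. The superpotential is
\begin{align}
 W={}&W_X-hf\,\Tr\,\bar\Sigma\Sigma+\mu_\Phi\Tr\,\Phi^2
      +m_\Psi\Psi\bar\Psi+m_EE'\bar E'\nonumber\\
 &+\kappa_Q\sum_{i=1,2}Q^i(\bar\Sigma\bar\Psi)_i+\kappa_U\,U(\Psi\Sigma)_3
  +W_{\rm MSSM},
 \label{eq:W}
\end{align}
where $Q$ and $U$ are the third-generation quark doublet and up-type singlet.
Other terms allowed by the gauge symmetry, notably $\Tr\,\bar\Sigma\Phi\Sigma$,
are set to zero. They are not generated in perturbation theory, by the
non-renormalization theorem. The soft terms that matter for the Higgs mass are
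\begin{equation}
 V_{\rm soft}=m^2\,\Tr\,\chi^\dagger\chi+m_\Phi^2|\Phi|^2+\zeta\,j'_Y ,
 \qquad \chi\equiv\Sigma-\bar\Sigma^\dagger .
 \label{eq:soft}
\end{equation}
Here $|\Phi|^2=2\Tr\,\Phi^\dagger\Phi$, and
\begin{equation}
 j'_Y=\Tr\,t_Y(\Sigma^\dagger\Sigma-\bar\Sigma\bar\Sigma^\dagger),\qquad
 t_Y=t^8/\sqrt3={\rm diag}(\tfrac16,\tfrac16,-\tfrac13).
\end{equation}
Equation~(\ref{eq:soft}) consists of ordinary gauge-invariant scalar masses and a
$B$ term. All remaining scalars are given large positive squared masses. Mass
parameters are specified at the TeV scale.

The VEV $\Sigma=\bar\Sigma=f\,\mathbf1$ breaks
$SU(3)_X\times SU(2)_e\times U(1)_e$ to $SU(2)_L\times U(1)_Y$. Hypercharge is
the sum of the $U(1)_e$ charge and the generator $t_Y$ of $SU(3)_X$. The
electroweak couplings are
\begin{equation}
 \frac1{g_2^2}=\frac1{g_{2e}^2}+\frac1{g^2},\qquad
 \frac1{g_Y^2}=\frac1{g_{Ye}^2}+\frac1{3g^2}.
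 \label{eq:match}
\end{equation}
The off-diagonal gauge bosons have mass $M_V=\sqrt2\,gf$. The adjoint splits into
a triplet $\Phi_W=\sum_{a\le3}\Phi^a\sigma^a/2$, a singlet $S$, and two doublets
of hypercharge $\pm1/2$:
\begin{equation}
 \Phi=\begin{pmatrix}\Phi_W+\frac{S}{2\sqrt3}&\frac{H_u}{\sqrt2}\\[2pt]
 \frac{H_d^T}{\sqrt2}&-\frac S{\sqrt3}\end{pmatrix}.
\end{equation}
With $|\Phi_W|^2=\sum_{a\le3}|\Phi^a|^2$, we have
$|\Phi|^2=|\Phi_W|^2+|S|^2+|H_u|^2+|H_d|^2$.

\subsection{Vacuum and Higgs-boson mass}

We work at large $f$, holding fixed $m_\Phi^2$, $\zeta$ and
\begin{equation}
 \xi\equiv m^2/f^2>0 .
\end{equation}
Corrections to this limit are suppressed by $m_\Phi^2/f^2$ and $\zeta/f^2$. We
begin with $\mu_\Phi=0$. The squarks, sleptons, $\Psi$, $E'$, $H'$ and their
conjugates are locally stable at the origin, and we set them to zero.

The potential is $V=V_0+m_\Phi^2|\Phi|^2+\zeta j'_Y$, where $V_0$ is a sum of
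squares:
\begin{align}
 V_0={}&h^2\|\adj\,\Sigma-f\bar\Sigma\|^2+h^2\|\adj\,\bar\Sigma-f\Sigma\|^2
  +m^2\|\chi\|^2+\tfrac12k^2\|(\Phi^2)_0\|^2\nonumber\\
 &+\tfrac12g^2\sum_{a=1}^8(J^a+j^a)^2+\tfrac12g_{2e}^2\sum_{a=1}^3(j'^a)^2
  +\tfrac12g_{Ye}^2\,j_Y'^{\,2}.
 \label{eq:V0}
\end{align}
Here $\|A\|^2=\Tr A^\dagger A$, $\adj$ is the adjugate matrix, and the subscript
$0$ denotes the traceless part. The currents are
\begin{equation}
 J^a=2\Tr\,t^a[\Phi,\Phi^\dagger],\quad
 j^a=\Tr\,t^a(\Sigma\Sigma^\dagger-\bar\Sigma^\dagger\bar\Sigma),\quad
 j'^a=\Tr\,t^a(\Sigma^\dagger\Sigma-\bar\Sigma\bar\Sigma^\dagger).
\end{equation}

Let us find the zeros of $V_0$. They require $\bar\Sigma=\Sigma^\dagger$ and
$\adj\,\Sigma=f\Sigma^\dagger$, hence
$f\,\Sigma\Sigma^\dagger=(\det\Sigma)\mathbf1$. So either $\Sigma=0$, or
$\Sigma/f$ is an $SU(3)$ matrix, which is gauge equivalent to $\mathbf1$. In both
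cases $j^a=0$, so $\Phi$ is a normal matrix with $\Phi^2\propto\mathbf1$. Its three
eigenvalues are equal up to sign and sum to zero, so $\Phi=0$.

We expand around $\Sigma=\bar\Sigma=f\mathbf1$, using
$\adj(f+\delta\Sigma)=f^2+f(\Tr\,\delta\Sigma-\delta\Sigma)+\dots$\,. The $F$
terms give masses $hf$ and $3hf$ to the two trace modes, and $M_\Sigma=2hf$ to the
traceless part of $\delta\Sigma+\delta\bar\Sigma$. They do not involve the
traceless part of $\delta\Sigma-\delta\bar\Sigma$. The anti-Hermitian part of this
last matrix is eaten. Its Hermitian part is also the Hermitian traceless part of
$\chi$, which we write as $\chi^at^a$.

The $\chi^a$ are the only modes that appear in the currents at linear order:
\begin{equation}
 j^a=j'^a=f\chi^a,\qquad m^2\|\chi\|^2\supset\tfrac12\,\xi\sum_a(j^a)^2 .
\end{equation}
We may therefore integrate out the $j^a$ one at a time. For $a=1,2,3$,
\begin{equation}
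 \min_j\left[\tfrac12g^2(J+j)^2+\tfrac12(g_{2e}^2+\xi)j^2\right]=\tfrac12G_2J^2 .
\end{equation}
For $a=4,\dots,7$ the same holds without $g_{2e}^2$. For $a=8$ we use
$J_Y=J^8/\sqrt3$ and $j_Y=j^8/\sqrt3$, and minimize
$\frac32g^2(J_Y+j_Y)^2+\frac12(g_{Ye}^2+3\xi)j_Y^2+\zeta j_Y$. Dropping a negative
constant, we obtain
\begin{equation}
 V_{\rm eff}=\tfrac12k^2\|(\Phi^2)_0\|^2+m_\Phi^2|\Phi|^2-2\Delta J_Y
 +\tfrac12G_1J_Y^2+\tfrac12G_2|\vec J\,|^2+\tfrac12G_\perp\sum_{a=4}^7(J^a)^2 ,
 \label{eq:Veff}
\end{equation}
where $\vec J=(J^1,J^2,J^3)$, $2\Delta=3g^2\zeta/(3g^2+g_{Ye}^2+3\xi)$, and
\begin{equation}
 \frac1{G_1}=\frac1{3g^2}+\frac1{g_{Ye}^2+3\xi},\qquad
 \frac1{G_2}=\frac1{g^2}+\frac1{g_{2e}^2+\xi},\qquad
 \frac1{G_\perp}=\frac1{g^2}+\frac1\xi .
 \label{eq:G}
\end{equation}

Since $J_Y=(|H_u|^2-|H_d|^2)/2$, the term in $\Delta$ makes $H_u$ the lightest
member of the octet. With only $H_u$ nonzero, $\Phi^2$ and $J^4,\dots,J^7$ vanish,
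and
\begin{equation}
 V_{\rm eff}=(m_\Phi^2-\Delta)|H_u|^2+\tfrac18(G_1+G_2)|H_u|^4 .
\end{equation}
The radial mode at $|H_u|=v$ has
\begin{equation}
 \boxed{\;m_h^2=\tfrac12(G_1+G_2)\,v^2\;}
 \label{eq:mh}
\end{equation}
and this VEV is obtained by choosing $\zeta$ so that $\Delta=m_\Phi^2+m_h^2/2$. We
take $m_\Phi^2>2m_h^2$.

To see that this is the global minimum of $V_{\rm eff}$, write
\begin{equation}
 \tfrac12Gx^2=\tfrac12G(x-\tfrac12v^2)^2+\tfrac12Gv^2x-\tfrac18Gv^4
\end{equation}
for $(G,x)=(G_1,J_Y)$ and $(G_2,|\vec J\,|)$. A doublet $H$ contributes a vector of
length $|H|^2/2$ to $\vec J$, and the triplet contributes one of length at most
$|\Phi_W|^2$. Hence $|\vec J\,|\ge J_Y-|\Phi_W|^2$. Discarding non-negative terms,
we find
\begin{align}
 V_{\rm eff}+\tfrac14m_h^2v^2\ \ge\ {}&2m_\Phi^2|H_d|^2
 +(m_\Phi^2-\tfrac12G_2v^2)|\Phi_W|^2+m_\Phi^2|S|^2\nonumber\\
 &+\tfrac12G_1(J_Y-\tfrac12v^2)^2 .
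 \label{eq:global}
\end{align}
All the coefficients are positive. The left side vanishes at our vacuum, and the
right side vanishes only on its gauge orbit.

Equation~(\ref{eq:global}) also shows that the radial mode is the lightest
scalar. The potential is invariant under $\Phi\to e^{i\alpha(1-2Y)}\Phi$, which
fixes $H_u$ and rotates $H_d$, $\Phi_W$ and $S$. These three therefore do not mix
with $H_u$. By Eq.~(\ref{eq:global}), their squared masses exceed
$m_\Phi^2-m_h^2>m_h^2$.

At large $f$ the same vacuum is the global minimum in the full space of $\Sigma$,
$\bar\Sigma$ and $\Phi$. Let $s_1\ge s_2\ge s_3$ be the singular values of
$\Sigma$. Then
\begin{equation}
 \|\adj\,\Sigma-f\Sigma^\dagger\|\ \ge\ \max(fs_1-s_2s_3,\ s_1s_2-fs_3)\ \ge\ f(s_1-4f),
\end{equation}
where the first entry gives the last step for $s_2\le2f$ and the second gives it
otherwise. The first and third terms of Eq.~(\ref{eq:V0}) thus make $V_0$ grow at
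least as $f^2(\|\Sigma\|^2+\|\bar\Sigma\|^2)$, up to a constant factor. The quartic
potential of $\Phi$ is positive definite. It follows that $V_0$ dominates
$\zeta j'_Y$ everywhere outside small neighborhoods of its two zeros. Near the
origin all squared masses are positive and $V\ge0$, while our vacuum has $V<0$.

We can now read off the range of masses. By Eq.~(\ref{eq:G}), $m_h$ increases
continuously with $\xi$. For $\xi\to0$, Eq.~(\ref{eq:match}) gives $G_1\to g_Y^2$
and $G_2\to g_2^2$, so that $m_h\to m_Z$. For $\xi\to\infty$ we have $G_1\to3g^2$
and $G_2\to g^2$. This establishes Eq.~(\ref{eq:main}). Dropping $g_{2e}$ and
$g_{Ye}$ from Eq.~(\ref{eq:G}) lowers both couplings, which gives
\begin{equation}
 2\eta\,g^2v^2<m_h^2<2g^2v^2,\qquad
 \eta=\frac\xi{\xi+g^2}=\frac{2m^2}{2m^2+M_V^2}.
 \label{eq:sandwich}
\end{equation}

The measured mass lies near the bottom of this range. For $g=2.5$, $g_2^2=0.42$,
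$g_Y^2=0.13$ and $\xi=0.13$, we have $G_1=0.507$ and $G_2=0.531$, so that
$m_h=125\GeV$ at tree level. The soft mass needed is only $m\simeq M_V/10$. Loop
corrections would shift the required value of $\xi$.

A nonzero $\mu_\Phi$ is needed to give mass to the fermions in $\Phi$. Since the
minimum is non-degenerate, it persists for small $\mu_\Phi$. This parameter
replaces $m_\Phi^2$ by $M_0^2=m_\Phi^2+\mu_\Phi^2$, and adds
\begin{equation}
 k\mu_\Phi\,\Tr\,\Phi^\dagger\Phi^2+{\rm h.c.}\ \supset\
 -\frac{k\mu_\Phi}{2\sqrt3}\,|H_u^0|^2(\varphi+\varphi^*),
\end{equation}
where $\varphi=\sqrt3\,\Phi_{11}$ is canonically normalized. Integrating out
$\varphi$, to leading order in $m_h^2/M_0^2$, gives
\begin{equation}
 \delta m_h^2=-\frac{k^2\mu_\Phi^2}{3M_0^2}\,v^2 .
\end{equation}
For $x_k\le1$ the relative change is below $2.4\,\mu_\Phi^2/(\eta M_0^2)$, and can
be made as small as we wish.

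\subsection{Quark and lepton masses}

Under the unbroken group, $\Psi$ consists of a doublet $Q_\Psi$ with $Y=1/6$ and a
singlet $\bar U_\Psi$ with $Y=2/3$. The field $\bar\Psi$ consists of their
conjugates $\bar Q_\Psi$ and $U_\Psi$. Equation~(\ref{eq:W}) contains
\begin{equation}
 \frac y{\sqrt2}\,Q_\Psi H_uU_\Psi+(m_\Psi Q_\Psi+\kappa_Qf\,Q)\bar Q_\Psi
 +(m_\Psi U_\Psi+\kappa_Uf\,U)\bar U_\Psi .
\end{equation}
One doublet and one singlet remain light, as in partial
compositeness~\cite{Kaplan}. Their Yukawa coupling is
\begin{equation}
 y_t=g\sqrt{x_y}\,\sin\theta_Q\sin\theta_U,\qquad
 \tan\theta_{Q,U}=\frac{\kappa_{Q,U}f}{m_\Psi}.
\end{equation}
Since $g\ge2$ and $x_y\ge1$ (section~\ref{sec:rg}), the observed top mass is
obtained for suitable angles. The angles depend only on $\kappa f/m_\Psi$, so
$\kappa_Q$ and $\kappa_U$ can be arbitrarily small at large $f$.

The other fermions get their masses from the couplings to $H'_{u,d}$ in
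$W_{\rm MSSM}$. We induce small VEVs for these doublets with the soft terms
\begin{equation}
 A\,\Tr\,\bar\Sigma\Phi\Sigma+A'\sum_{i=1,2}(\bar\Sigma\Sigma)_{3i}H'_{u\,i}
 +B\,H'_uH'_d+{\rm h.c.}
\end{equation}
The first two mix $H_u$ with $H'_u$ through the heavy doublet in
$\delta\Sigma+\delta\bar\Sigma$, and the third mixes $H'_u$ with $H'^\dagger_d$.
Their effect on Eq.~(\ref{eq:mh}) vanishes as $A\to0$. VEVs of $0.05\,v$ suffice
if the bottom Yukawa coupling is about $0.3$, and they dilute the quartic coupling
at the percent level. No Yukawa coupling in $W_{\rm MSSM}$ is then large enough to
develop a Landau pole. The $SU(3)_X$ gauge bosons carry no baryon or lepton
number, and do not mediate proton decay.

\section{Evolution up to the Unification Scale}
\label{sec:rg}

\subsection{The large couplings}

We first bound the weak couplings. The fields in Eq.~(\ref{eq:fields}) add three
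flavors to $SU(3)_C$ and six doublets to $SU(2)_e$. Their squared $U(1)_e$ charges
sum to $2+\frac13+\frac23+2=5$, from $\Psi$, the two parts of $\Sigma$, and $E'$,
including conjugates. With the usual factor of $3/5$ for hypercharge, the one-loop
coefficients are
\begin{equation}
 (b_1,b_2,b_3)=(\tfrac{33}5,1,-3)+(3,3,3).
 \label{eq:b}
\end{equation}
Since $g$ does not run at one loop, the combinations $g_2$ and
$g_1=\sqrt{5/3}\,g_Y$ defined by Eq.~(\ref{eq:match}) evolve with these same
coefficients.

We have $b_3=0$, so $g_1$ and $g_2$ rise to meet a constant $g_3$ at $\LG$. If the
new colored particles are heavier than $1.5\TeV$, then $g_3^2<1.1$. For $g^2\ge4$,
Eq.~(\ref{eq:match}) then gives
\begin{equation}
 g_3^2<1.1,\qquad g_{2e}^2<1.52,\qquad g_{Ye}^2<0.70
 \label{eq:weak}
\end{equation}
at all scales up to $\LG$.

These couplings push the theory off the fixed line. They add
$-\frac83g_3^2-\frac29g_{Ye}^2$ to $16\pi^2\gamma_\Psi$. They add
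$-3g_{2e}^2-\frac13g_{Ye}^2$ to the sum of $16\pi^2\gamma_\Sigma$ over the three
flavors. We set $\kappa_{Q,U}=0$ for the moment and run downward in
$\tau=(g^2/8\pi^2)\ln(\LG/\mu)$. The one-loop RGEs are
\begin{align}
 \frac{d\ln x_y}{d\tau}&=-3(x_y+x_k-2)-\tfrac{16}3(x_y-1)+\epsilon_y,\nonumber\\
 \frac{d\ln x_k}{d\tau}&=-9(x_y+x_k-2),\label{eq:rge}\\
 \frac{d\ln x_h}{d\tau}&=-8(x_h-1)+\epsilon_h,\nonumber
\end{align}
where $g^2\epsilon_y=\frac{16}3g_3^2+\frac49g_{Ye}^2$ and
$g^2\epsilon_h=3g_{2e}^2+\frac13g_{Ye}^2$. Equation~(\ref{eq:weak}) implies
\begin{equation}
 0<\epsilon_y<\tfrac{16}3\,\delta,\qquad 0<\epsilon_h<4\delta,\qquad
 \delta\equiv\frac{1.2}{g^2}\le0.3 .
 \label{eq:eps}
\end{equation}

We claim that a trajectory which starts at $\LG$ in the box
\begin{equation}
 1\le x_y\le1+\delta,\qquad 1-\delta\le x_k\le1,\qquad 1\le x_h\le1+\tfrac12\delta
 \label{eq:box}
\end{equation}
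never leaves it. It is enough to check that the flow does not point outward on any
face. On the six faces, the derivative of the logarithm of the relevant variable
is
\begin{equation}
\begin{array}{ll}
 x_y=1:\ \ 3(1-x_k)+\epsilon_y>0, &
 x_y=1+\delta:\ \ -3(x_k-1+\delta)-\frac{16}3\delta+\epsilon_y<0,\\[4pt]
 x_k=1-\delta:\ \ 9(1+\delta-x_y)\ge0, &
 x_k=1:\ \ -9(x_y-1)\le0,\\[4pt]
 x_h=1:\ \ \epsilon_h>0, &
 x_h=1+\frac12\delta:\ \ -4\delta+\epsilon_h<0 .
\end{array}
\end{equation}
This proves the claim. The box contains the fixed point $x_y=x_k=x_h=1$, and it
shrinks as $g$ grows.

Small $\kappa_{Q,U}$ do not affect the argument. Their RGEs are homogeneous, with
coefficients that are bounded inside the box, so they are small at all scales if
they are small enough at $\LG$. They only shift the $\epsilon$'s slightly, within
the strict inequalities of Eq.~(\ref{eq:eps}). The small splitting they induce
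between the coefficients of $\det\Sigma$ and $\det\bar\Sigma$ is harmless, since
each obeys the last line of Eq.~(\ref{eq:rge}).

Beyond one loop $g$ runs, and one might fear a large effect over thirty $e$-folds.
An exact relation prevents this. Let $Z_i(\mu)$ be the wavefunction factors, with
$Z_i(\LG)=1$, and let $T_i$ be the $SU(3)_X$ indices. When the one-loop
coefficient vanishes, the formula of~\cite{NSVZ} states that
\begin{equation}
 \frac{8\pi^2}{g^2}+3\ln g^2+\sum_iT_i\ln Z_i
\end{equation}
is independent of scale to all orders, in the scheme defined there. The
non-renormalization theorem gives
\begin{equation}
 Z_\Phi Z_\Psi Z_{\bar\Psi}=\frac{y_0^2}{y^2},\qquad
 Z_\Phi^3=\frac{k_0^2}{k^2},\qquad
 \det Z_\Sigma=\det Z_{\bar\Sigma}=\frac{h_0^2}{h^2},
 \label{eq:Z}
\end{equation}
where the subscript $0$ denotes values at $\LG$. Therefore
\begin{align}
 \sum_iT_i\ln Z_i&=3\ln Z_\Phi+\tfrac32\ln(Z_\Psi Z_{\bar\Psi})
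  +\tfrac12\ln(\det Z_\Sigma\det Z_{\bar\Sigma})\nonumber\\
 &=-\ln(y^3kh^2)+{\rm const}.
\end{align}
The product $y^3kh^2$ is proportional to $g^6(x_y^3x_kx_h^2)^{1/2}$, so the terms
in $\ln g^2$ cancel:
\begin{equation}
 \frac{8\pi^2}{g^2}-\frac12\ln\left(x_y^3\,x_k\,x_h^2\right)={\rm const}.
 \label{eq:inv}
\end{equation}
This holds with the standard model gauge interactions included.

Let us start at $x_y=x_k=x_h=1$ and insert the one-loop bounds of
Eq.~(\ref{eq:box}). The change in $8\pi^2/g^2$ lies between
$\frac12\ln(1-\delta)\ge-\delta$ and
$\frac32\ln(1+\delta)+\ln(1+\delta/2)\le2\delta$. Thus
\begin{equation}
 \left|\frac{g^2(\LG)}{g^2(\mu)}-1\right|\le\frac{2\delta g^2}{8\pi^2}
 =\frac{2.4}{8\pi^2}\simeq0.03
\end{equation}
for every $g^2\ge4$, at the first order at which $g$ runs. A large low-energy
coupling therefore needs no tuning at $\LG$.

Higher orders in $g^2$ will move the fixed line and change the size of the box.
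They do not make the line repulsive, since a marginal deformation of a
four-dimensional $\mathcal N=1$ superconformal theory is either exactly marginal or
marginally irrelevant~\cite{GKSTW}.

\subsection{Gauge coupling unification}

The shift in Eq.~(\ref{eq:b}) is universal for a simple reason. The fields $\Psi$,
$\bar\Psi$, $E'$ and $\bar E'$ have the standard model quantum numbers of a
$\mathbf{10}+\overline{\mathbf{10}}$ of $SU(5)$. The $SU(3)_X$ vector multiplet,
$\Phi$, $\Sigma$ and $\bar\Sigma$ have those of an $\mathcal N=4$ octet plus singlets,
and contribute nothing.

We also need $g_1=g_2=g_3$ at $\LG$. As in~\cite{BDKT}, this follows from a product
group, here $SU(6)\times SU(5)$ with couplings $g_6$ and $g_5$. We take $SU(3)_C$ to
be the diagonal combination of the upper $3\times3$ blocks. The lower blocks of the
two factors are $SU(3)_X$ and $SU(2)_e$. The generator of $U(1)_e$ is the sum of
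the $SU(5)$ hypercharge and
${\rm diag}(-\frac13,-\frac13,-\frac13,\frac13,\frac13,\frac13)$. This is the
subgroup left unbroken by a bifundamental VEV in the color block. At $\LG$ we then
have
\begin{equation}
 g=g_6,\qquad g_{2e}=g_5,\qquad \frac1{g_3^2}=\frac1{g_5^2}+\frac1{g_6^2},\qquad
 \frac1{g_{Ye}^2}=\frac5{3g_5^2}+\frac4{3g_6^2}.
\end{equation}
Together with Eq.~(\ref{eq:match}), this gives
\begin{equation}
 \frac1{g_1^2}=\frac1{g_2^2}=\frac1{g_3^2}=\frac1{g_5^2}+\frac1{g_6^2}
\end{equation}
for any $g_5$ and $g_6$.

The new fields fit into this group. The set $\Psi,\bar\Psi,E',\bar E'$ is exactly
one $\mathbf{20}$ of $SU(6)$. The field $\Phi$ lies in the $\mathbf{35}$, and
$\Sigma$ lies in $(\mathbf6,\bar{\mathbf5})\oplus(\mathbf6,\mathbf1)$. We assume that
physics at $\LG$ splits the incomplete multiplets and provides the couplings in
Eq.~(\ref{eq:W}).

With this boundary condition, Eq.~(\ref{eq:b}) yields the MSSM relation
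\begin{equation}
 \alpha_3^{-1}=\tfrac{12}7\,\alpha_2^{-1}-\tfrac57\,\alpha_1^{-1}
 \label{eq:pred}
\end{equation}
at leading-logarithmic order, with the usual value of $\LG$.

The large couplings do not spoil this at higher orders. In the exact formula for
the weak gauge couplings, they enter only through $\ln(Z_\Psi Z_{\bar\Psi})$ and
through the factors $Z_2$ and $Z_1$ of the doublet and singlet parts of $\Sigma$ and
$\bar\Sigma$. By Eqs.~(\ref{eq:box}) and (\ref{eq:Z}), both $Z_\Psi Z_{\bar\Psi}$ and
$Z_2^2Z_1$ stay close to one at all scales. The ratio $Z_2/Z_1$ is driven only by
the weak couplings, because $g$, $y$, $k$ and $h$ respect the $SU(3)$ flavor
symmetry of $\Sigma$. It gives a correction of ordinary two-loop order. No term
proportional to $g^2\ln(\LG/\mu)$ appears.

There remain the thresholds at the TeV scale. A multiplet of mass $M$ with
coefficients $b_i$ shifts the predicted $\alpha_3^{-1}$ by
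$(\frac{12}7b_2-\frac57b_1-b_3)\ln M/2\pi$, up to a common reference scale. A chiral
octet has $(b_1,b_2,b_3)=(\frac35,3,0)$, and the massive vector octet has $-2$ times
this. The vector-like $Q$, $U$ and $E$ pairs have $(\frac15,3,2)$, $(\frac85,0,1)$
and $(\frac65,0,0)$, and the pair $H'_{u,d}$ has $(\frac35,1,0)$. Relative to an MSSM
with its Higgs multiplets at $M_{\rm SUSY}$, we obtain
\begin{equation}
 \delta\alpha_3^{-1}=\frac1{14\pi}\left[33\ln\frac{M_\Sigma M_\Phi}{M_V^2}
 +21\ln\frac{M_Q}{M_U}+6\ln\frac{M_U}{M_E}+9\ln\frac{M_{H'}}{M_{\rm SUSY}}\right].
 \label{eq:thr}
\end{equation}
Each $M$ is the usual weighted geometric mean of the component masses.

The hierarchy used in section~\ref{sec:model} suppresses corrections to $m_h$ by a
power, but enters Eq.~(\ref{eq:thr}) only through a logarithm. For moderate
splittings the shift is of order one or less, and can have either sign. It
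vanishes to good accuracy, for example, when the four ratios are $1/5$, $2.5$, $5$
and $15$.

\section{Conclusions}
\label{sec:concl}

We have constructed a supersymmetric theory in which the tree-level mass of the
lightest Higgs boson takes any value between $m_Z$ and $\sqrt2\,gv$. The coupling
$g$ is nearly exactly marginal, so the evolution up to the unification scale does
not limit it. The Higgs mass reaches the unitarity limit of $712\GeV$ when the gauge
and Yukawa contributions to the largest anomalous dimension are each about $1/3$.
Supersymmetry and gauge coupling unification alone thus exclude no value of the
tree-level mass in this range.

The theory needs neither the low cutoff of~\cite{BCN} nor the confining dynamics
of~\cite{fat,newfat}. Compared with~\cite{BDKT}, it gives four times the quartic
coupling at equal gauge coupling, and $8/3$ times at equal 't~Hooft coupling. It
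also removes the coincidence between the scale of strong coupling and the scale of
symmetry breaking.

There are also limits to what we have shown. Our masses are tree-level values. The
leading-logarithmic estimate of the largest physical mass, $410$--$480\GeV$, is well
above the $300\GeV$ of~\cite{BCN}, but only comparable to the values quoted for the
strongly coupled models~\cite{fat,newfat}. The boundary condition at $\LG$ rests on
a breaking sector that we have assumed, so unification is less automatic than
in~\cite{BCN}. The electroweak scale requires a cancellation between $\Delta$ and
$m_\Phi^2$, and we claim no gain in naturalness. Finally, we have not studied
distant color-breaking minima, or made a fit to flavor and precision electroweak
data, to which the new states contribute in inverse powers of their masses.

\end{document}
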